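\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\title[Convex Spectral Theorem without Eigenvectors]{A Convex Spectral Theorem without Eigenvectors, and Multichain Value Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\new}[1]{{\em #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\gc}{\sG^{\rm c}}
\newcommand{\ga}{\sG^{\rm a}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\argmin}{\operatorname{argmin}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\set}[2]{\{#1\mid\,#2\}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
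\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{abstract}
We study the iterates of a convex, monotone, additively homogeneous map $f:\R^n\to\R^n$ that need not have an eigenvector. We show that $f^{k+c}(x)-f^k(x)$ always converges, with a sharp rate, where $c$ is the cyclicity of a critical graph, and so is the order of a permutation on $n$ letters. Once asymptotic orbits are identified, $f$ becomes a permutation of coordinates followed by a translation, acting on a convex inf-subsemilattice of $\R^m$. When $f$ does have an eigenvector, we determine exactly the dimension of its eigenspace and the lengths of its periodic orbits, by means of a second graph. This removes the two restrictive hypotheses in the spectral theorem of Akian and Gaubert: the existence of an eigenvector and, for the dimension formula, the piecewise affine character of $f$. The results apply to value iteration with finitely many states and arbitrary action spaces, even if the optimality equations have no solution.
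\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation and Statement of the Main Result}
Let $[n]=\{1,\ldots,n\}$. For $x\in\R^n$, put $\tp(x)=\max_i x_i$ and $|x|=\max_i|x_i|$, and let $x_I$ be the restriction of $x$ to $I\subset[n]$. We write $1_I$ for the indicator vector of $I$, and $e_j=1_{\{j\}}$. Scalars are identified with constant vectors. A map is \new{monotone} if it preserves the entrywise order, \new{homogeneous} if it commutes with the addition of scalars, and \new{convex} if all its coordinates are. A monotone homogeneous map satisfies $\tp(f(x)-f(y))\leq\tp(x-y)$, and so is nonexpansive.

An \new{eigenvector} of $f$ is a solution of $f(v)=\lambda+v$ with $\lambda\in\R$. The eigenvectors form the \new{eigenspace} $\sE(f)$. For a convex monotone homogeneous map with $\sE(f)\neq\varnothing$, Akian and Gaubert~\cite[Theorem~1.1]{AG} proved that $\sE(f)$ is isomorphic to a convex inf-subsemilattice. Its dimension is at most the number of classes of a critical graph, with equality if $f$ is piecewise affine. They also proved that $f^{kc}(x)-kc\lambda$ converges, where $c$ is the cyclicity of this graph.

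Their theorem leaves two questions open. The first is to find the true dimension and the true period when $f$ is not piecewise affine. The second, which is our main concern, is to describe the dynamics when there is no eigenvector. The \new{cycle time} $\chi=\lim_k f^k(x)/k\in\R^n$ still exists, and is independent of $x$. However, it need not be constant, and the deviation
\begin{equation}\label{e-M}
M_k=1+\max_{0\leq j\leq k}|f^j(0)-j\chi|=o(k)
\end{equation}
need not be bounded. Even $f^k(x)-f^k(y)$ can diverge along every arithmetic progression (Example~\ref{ex-osc}). Three definitions are needed to state what remains true.

First, Fenchel duality gives $f(x)=\max_{P\in\sP}(r(P)+Px)$, where $\sP$ is a convex set of stochastic matrices (see \S\ref{ss-prelim}). Let $K$ be a final class of $P\in\sP$, with invariant probability $\mu_K$. The pair $(P,K)$ is \new{critical} if $\mu_Kr(P)=\chi_i$ for all $i\in K$. The \new{critical graph} $\gc(f)$ is the union of the graphs of the submatrices $P_{KK}$, over all critical pairs. Its strongly connected components are the \new{critical classes}. The \new{cyclicity} of a class is the gcd of the lengths of its circuits, and $\sfc(f)$ is the lcm of the cyclicities of the critical classes. These notions agree with those of~\cite{AG} when $f$ has an eigenvector (Lemma~\ref{l-compare}).

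Second, suppose that $f$ has an eigenvalue $\lambda$, and put $\sE^+(f)=\set{z}{f(z)\leq\lambda+z}$. The \new{Aubry graph} $\ga(f)$ consists of the arcs $i\to j$ such that
\[
f_i(z+te_j)>\lambda+z_i\qquad\text{for all $t>0$ and all $z\in\sE^+(f)$,}
\]
together with their endpoints. Its strongly connected components are the \new{Aubry classes}. If we only know that $\chi$ is a constant $\lambda$, then $f$ induces a map $f_B$ on the set $B$ of coordinates where $f^k(0)-k\lambda$ is bounded, and $f_B$ has an eigenvector (Proposition~\ref{p-const}). In that case we put $\ga(f)=\ga(f_B)$.

Third, we need a substitute for the eigenspace. Call $\Omega\subset\R^m$ \new{admissible} if it is a closed convex inf-subsemilattice of $\R^m$, has nonempty interior, and is stable under the addition of scalars. A permutation $\sigma$ of $[m]$ acts linearly on $\R^m$ by $\sigma e_\alpha=e_{\sigma(\alpha)}$. A \new{model} of $f$ is a triple $(\Omega,T,h)$, in which $\Omega$ is admissible,
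\[
T\omega=\sigma\omega+b,\qquad \sigma b=b,\qquad T(\Omega)=\Omega,
\]
and $h:\R^n\to\Omega$ is a convex monotone homogeneous map such that
\begin{equation}\label{e-model}
h\circ f=T\circ h,\qquad \tp(h(x)-h(y))=\lim_{k\to\infty}\tp(f^k(x)-f^k(y))\quad\forall x,y,
\end{equation}
and $\bigcup_{k\geq0}T^{-k}h(\R^n)$ is dense in $\Omega$. In particular, $h(x)=h(y)$ if and only if $f^k(x)-f^k(y)\to0$. By an \new{isomorphism} we mean a monotone homogeneous bijection with a monotone inverse. Isomorphisms preserve $\tp(x-y)$. So they are isometries, and preserve dimension.

\begin{theorem}[General Convex Spectral Theorem]\label{t-main}
Let $f:\R^n\to\R^n$ be any convex monotone homogeneous map, let $\chi$ be its cycle time, and let $c=\sfc(f)$.
\begin{enumerate}
\item For every $x\in\R^n$, $f^{k+c}(x)-f^k(x)$ converges to $c\chi$. More precisely,
\[f^{k+c}(x)-f^k(x)=c\chi+O(M_k/k).\]
\item The map $f$ has a model, which is unique up to a permutation of the coordinates and a translation of $\R^m$.
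\item To the cycles of $\sigma$ one can assign distinct critical classes, so that the length of each cycle divides the cyclicity of its class. In particular, $m\leq n$.
\item For $q\geq1$, the sequence $f^{k+q}(x)-f^k(x)$ converges for every $x$ if, and only if, $\sigma^q=\Id$.
\item If $\chi$ is constant, then the lengths of the cycles of $\sigma$, with multiplicities, are exactly the cyclicities $d_1,\ldots,d_s$ of the Aubry classes.
\item If $f$ has an eigenvector, then $h$ restricts to an isomorphism from $\sE(f^c)$ onto $\Omega$, and
\[\dim\sE(f^k)=\gcd(k,d_1)+\cdots+\gcd(k,d_s)\qquad\forall k\geq1.\]
In particular, $\dim\sE(f)$ is the number of Aubry classes.
\end{enumerate}
\end{theorem}

Every pair $(\Omega,T)$ allowed by the definition of a model occurs (Example~\ref{ex-real}), and the rate in assertion~1 is attained (Example~\ref{ex-osc}). When $\chi$ is not constant, we give no graph formula for $\sigma$: Example~\ref{ex-series} shows that $\sigma$ may then depend on the convergence of a series. A formula for $m$ that holds in all cases is given in Proposition~\ref{p-rank}.

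Section~\ref{s-class} establishes our main tool, a turnpike property which replaces the maximum principle used in~\cite{AG}. Section~\ref{s-aubry} deals with the Aubry graph. Assertion~1 is proved in Section~\ref{s-cyc}. In Section~\ref{s-model}, we obtain assertions~2--4 by applying Section~\ref{s-aubry} to an idempotent map built from $f$ at infinity. Section~\ref{s-const} contains the proof of assertions~5 and~6, and the examples. Section~\ref{s-control} translates the results in terms of stochastic control.

\subsection{Related Results}
Piecewise affine maps correspond to control problems with finitely many actions. For these, the asymptotic periodicity of $f^k(x)-k\chi$ is due to Schweitzer and Federgruen~\cite{SF77}, after Lanery~\cite{Lan}, and the dimension of the eigenspace was found in~\cite{Rom,SF78}. Our definition of $\gc(f)$ by optimal recurrent classes follows these works and~\cite[Proposition~7.2]{AG}. For compact action spaces, the optimality equations may have no solution, see Bather~\cite{Bat} and Schweitzer~\cite{Sch}. The existence of $\chi$ is nevertheless known, see Renault~\cite{Ren} for bounded rewards, and also~\cite{Vig}. We recover it along the way. It may fail without convexity~\cite{GK}. Assertion~1 turns this Ces\`aro convergence into convergence of the increments themselves. The recent results of~\cite{LR,WA} on the convergence of $f(x)-x$ along multichain iterations concern situations in which the optimality equations are solvable.

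Later extensions of~\cite{AG}, such as~\cite{AGL}, which dispenses with homogeneity, and the convergence theorems of Lins~\cite{Lins1}, start from a fixed point or an eigenvector. The closest result to assertion~6 is that of Akian, Gaubert and Hochart~\cite{AGH}, who characterized the uniqueness of the eigenvector, without convexity, by the dominions of a local game. This decides whether $\dim\sE(f)=1$, and the closed sets of Lemma~\ref{l-closed} are a version of their dominions. Lins~\cite{Lins2} described the fixed point sets and the periods of real analytic nonexpansive maps for polyhedral norms.

Two further ideas are borrowed. The description of an Aubry set by the saturation of all subsolutions comes from weak KAM theory~\cite{FS}, where the Mather set plays the part of $\gc(f)$. The notion of model imitates the one used for holomorphic maps without fixed points~\cite{Cow,AB}.

\subsection{The Subhomogeneous Case}
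Let $f$ be convex, monotone, and merely nonexpansive for the sup-norm. As in~\cite{GK} and~\cite[\S1.4]{AG}, the map $g(x,y)=(y+f(x-y),y)$ on $\R^{n+1}$ is convex, monotone and homogeneous, and $g^k(x,0)=(f^k(x),0)$. The added node is a critical class by itself, of cyclicity~$1$. So assertion~1 gives:
\begin{cor}
For every convex monotone sup-norm nonexpansive map $f:\R^n\to\R^n$, there is a permutation on $n$ letters whose order $c$ is such that $f^{k+c}(x)-f^k(x)$ converges for all $x$, to a limit independent of $x$.
\end{cor}

\section{Class Structure in the Absence of Eigenvectors}\label{s-class}
\subsection{Duality and Optimal Transition Matrices}\label{ss-prelim}
Throughout, $f:\R^n\to\R^n$ is convex, monotone and homogeneous. We write $P_i$ for the $i$-th row of a matrix $P$, and $f_i^*(p)=\sup_x(p\cdot x-f_i(x))$. Put
\[
\sP=\dom f_1^*\times\cdots\times\dom f_n^*,\qquad r_i(P)=-f_i^*(P_i).
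\]
The elements of $\sP$ are stochastic matrices, and $\partial f(x)=\prod_i\partial f_i(x)$ is a nonempty convex subset of $\sP$~\cite[\S2.1]{AG}. The function $r_i$ is concave, upper semicontinuous, and at most $f_i(0)$. We have
\begin{equation}\label{e-dual}
f(x)\geq r(P)+Px,
\end{equation}
with equality in row $i$ if and only if $P_i\in\partial f_i(x)$.

A set of nodes of a directed graph is \new{closed} if no arc leaves it. A \new{class} is a strongly connected component, and a \new{final class} is a closed class. The graph of a matrix $P$ has an arc $i\to j$ when $P_{ij}>0$. We use the following standard facts on a stochastic matrix $P$. Each final class $K$ is the support of a unique invariant probability $\mu_K$, which is the Ces\`aro limit of $(P^t)_i$ for $i\in K$. Every invariant probability is a convex combination of the $\mu_K$. If $Pu\leq u$, then $u$ is constant on each final class.

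Given $x\in\R^n$, we write $x(k)=f^k(x)$, we choose $P(k)\in\partial f(x(k))$, and we set
\[
\Pi(k,t)=P(k-1)P(k-2)\cdots P(k-t)\qquad(0\leq t\leq k),
\]
with $\Pi(k,0)=\Id$. Iterating the subgradient inequality, and the equality case of~\eqref{e-dual}, we get
\begin{align}
f^t(z)-x(k)&\geq\Pi(k,t)(z-x(k-t))\qquad\forall z\in\R^n,\label{e-sub}\\
x(k)-\Pi(k,\tau)x(k-\tau)&=\sum_{0\leq t<\tau}\Pi(k,t)\,r(P(k-1-t)).\label{e-sum}
\end{align}
The constants implied by $O(\cdot)$ may depend on $f$ and $x$. For instance, by nonexpansiveness, $x(j)=j\chi+O(M_k)$ uniformly in $j\leq k$. Also $M_{k+1}\leq M_k+|f(0)|+|\chi|$, so $M_{k+c}=O(M_k)$.

\subsection{Cycle Time and Turnpike Property}
Until Corollary~\ref{c-turn}, we define $\chi$ as the entrywise lower limit of $x(k)/k$, and we define critical pairs with this vector. By nonexpansiveness, $\chi$ is finite and independent of $x$. Let $C$ be the set of nodes of $\gc(f)$, and $N=[n]\setminus C$.

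\begin{lemma}\label{l-super}
If $P\in\sP$, then $P\chi\leq\chi$. On each final class $K$ of $P$, the vector $\chi$ is constant, and at least $\mu_Kr(P)$.
\end{lemma}
\begin{proof}
Divide $x(k+1)\geq r(P)+Px(k)$ by $k$ and take lower limits. This gives $P\chi\leq\chi$, so $\chi$ is constant on $K$. For the last claim, divide $x(k)\geq\sum_{t<k}P^tr(P)+P^kx$ by $k$.
\end{proof}

The next lemma rests on the classical method of occupation measures.
\begin{lemma}\label{l-occ}
Let $i\in[n]$. Suppose that, along a sequence of pairs $(k,\tau)$ with $k\geq\tau\to\infty$,
\[
\bar\mu:=\frac1\tau\sum_{t<\tau}\Pi(k,t)_i\to\mu,\qquad
\bar\rho:=\frac{x_i(k)-\Pi(k,\tau)_i\,x(k-\tau)}{\tau}\to\rho\in[\chi_i,+\infty].
\]
Then $\rho=\chi_i$, and the support of $\mu$ is contained in $C$.
\end{lemma}
\begin{proof}
For each pair, define $\bar P\in\sP$ by
\[
\bar P_j=\frac1{\tau\bar\mu_j}\sum_{t<\tau}\Pi(k,t)_{ij}\,P(k-1-t)_j
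\]
if $\bar\mu_j>0$, and by any choice of $\bar P_j\in\dom f_j^*$ otherwise. Then $\bar\mu\bar P-\bar\mu=(\Pi(k,\tau)_i-\Pi(k,0)_i)/\tau\to0$. By~\eqref{e-sum} and concavity, $\bar\rho\leq\bar\mu r(\bar P)$.

Pass to a subsequence along which $\bar P$ tends to a stochastic matrix $P$, so that $\mu P=\mu$. As $r_j$ is upper semicontinuous and bounded above, $\limsup\bar\mu_jr_j(\bar P)$ is at most $\mu_jr_j(P)$ if $\mu_j>0$, and at most $0$ if $\mu_j=0$. Since $\rho>-\infty$, we have $P_j\in\dom f_j^*$ whenever $\mu_j>0$. After changing the other rows, we obtain $P\in\sP$ with $\mu P=\mu$ and $\rho\leq\mu r(P)$.

Write $\mu=\sum_K\theta_K\mu_K$ as a convex combination over the final classes of $P$. Lemma~\ref{l-super} gives $\Pi(k,t)\chi\leq\chi$, and then
\[
\chi_i\leq\rho\leq\sum_K\theta_K\,\mu_Kr(P)\leq\sum_K\theta_K\,\mu_K\chi=\mu\chi\leq\chi_i.
\]
So equality holds throughout, and $(P,K)$ is critical whenever $\theta_K>0$.
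\end{proof}

\begin{cor}[Turnpike Property]\label{c-turn}
We have $x(k)/k\to\chi$. Moreover,
\[
\eta(k,\tau):=\Big|\frac1\tau\sum_{t<\tau}\Pi(k,t)1_N\Big|\to0\qquad\text{when $k\to\infty$ and $k/3\leq\tau\leq k$.}
\]
In particular, $C\neq\varnothing$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{l-occ} with $\tau=k$, along a subsequence on which $x_i(k)/k$ tends to its upper limit and $\bar\mu$ converges. This proves the first claim, and hence $M_k=o(k)$. Now let $k/3\leq\tau\leq k$. From $\Pi(k,\tau)\chi\leq\chi$, we get $\bar\rho\geq\chi_i-O(M_k/k)$. By Lemma~\ref{l-occ}, every limit point of $\bar\mu$ vanishes on $N$.
\end{proof}

\subsection{Critical Classes}
The following extends~\cite[Corollary~2.6]{AG}.
\begin{prop}\label{p-merge}
The graph $\gc(f)$ is the disjoint union of its classes, and each class is the graph of $P_{KK}$ for a single critical pair $(P,K)$.
\end{prop}
\begin{proof}
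Since $\gc(f)$ is a finite union of strongly connected graphs of critical pairs, it suffices to merge two critical pairs $(P,K)$ and $(P',K')$ with $K\cap K'\neq\varnothing$. Let $\mu,\mu'$ be their invariant probabilities, and let $\gamma$ be the value of $\chi$ on $K\cup K'$. Define $Q\in\sP$ by $Q_i=(\mu_iP_i+\mu'_iP'_i)/(\mu_i+\mu'_i)$ for $i\in K\cup K'$, and $Q_i=P_i$ otherwise. Then $K\cup K'$ is a final class of $Q$, whose graph is the union of the two given graphs, and whose invariant probability is $\nu=(\mu+\mu')/2$. Concavity gives $\nu r(Q)\geq\gamma$, and Lemma~\ref{l-super} gives the reverse inequality.
\end{proof}

\section{Aubry Graph and Dimension of Eigenspaces}\label{s-aubry}
In this section, $f$ has an eigenvector. Subtracting a constant, we assume that the eigenvalue is $0$. The set $\sE^+=\sE^+(f)$ is closed and convex, and is stable under $\wedge$ and under the addition of scalars. Let $L$ be the direction of its affine hull, and $\ri\sE^+$ its relative interior.

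\subsection{Local Graphs}
For $z\in\sE^+$, let $\sG_z$ be the graph on $[n]$ with an arc $i\to j$ if $f_i(z+te_j)>z_i$ for all $t>0$. A vector $u$ is \new{feasible} at $z$ if $z+tu\in\sE^+$ for some $t>0$. The feasible vectors form a convex cone in $L$, which is equal to $L$ if $z\in\ri\sE^+$.

\begin{lemma}\label{l-closed}
Let $z\in\sE^+$.
\begin{enumerate}
\item A node $i$ has an outgoing arc in $\sG_z$ if and only if $f_i(z)=z_i$. In that case, $i\to j$ is an arc as soon as $p_j>0$ for some $p\in\partial f_i(z)$.
\item A set $A$ is closed in $\sG_z$ if and only if $-1_A$ is feasible at $z$.
\item If $u$ is feasible at $z$, then $\argmin u$ is closed in $\sG_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first point follows from the continuity of $f_i$ and the subgradient inequality. By monotonicity and homogeneity, $z-t1_A\in\sE^+$ if and only if $f_i(z+t1_{[n]\setminus A})\leq z_i$ for all $i\in A$. This condition implies that $A$ is closed. Conversely, if $A$ is closed, there is $s>0$ such that $f_i(z+se_j)\leq z_i$ for all $i\in A$ and $j\notin A$. By convexity, the condition then holds with $t=s/n$.

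For the last point, let $A=\argmin u$ and $z+tu\in\sE^+$. Adding a scalar to $u$, we may assume that $u=-s<0$ on $A$ and $u\geq0$ elsewhere. Then $z-ts1_A=z\wedge(z+tu)\in\sE^+$.
\end{proof}

\begin{prop}\label{p-ri}
Let $z\in\ri\sE^+$. Then $\sG_z\subset\sG_{z'}$ for all $z'\in\sE^+$. No arc joins two distinct classes of $\sG_z$, and $L$ is the space of vectors that are constant on each class.
\end{prop}
\begin{proof}
Write $z=\theta z'+(1-\theta)z''$, with $z''\in\sE^+$ and $0<\theta<1$. If $f_i(z'+te_j)\leq z'_i$, then $f_i(z+\theta te_j)\leq z_i$ by convexity. This proves the inclusion.

By Lemma~\ref{l-closed}, a set $A$ is closed in $\sG_z$ if and only if $1_A\in L$. As $L$ contains the constants, complements of closed sets are closed. Hence every class $A$ is closed, and $1_A\in L$. Finally, let $u\in L$. For large $M$, $\argmin(u-M1_A)$ is a nonempty closed subset of the class $A$, so it equals $A$. Thus $u$ is constant on $A$.
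\end{proof}

So $\sG_z$ is the same graph for all $z\in\ri\sE^+$. We call its classes \new{blocks}. The Aubry graph is obtained from it by deleting the nodes that have no arc. The nodes of $\ga(f)$ are the $i$ such that $f_i(z')=z'_i$ for all $z'\in\sE^+$.

\begin{lemma}\label{l-compare}
\begin{enumerate}
\item For every $v\in\sE(f)$, $\gc(f)$ is the union of the graphs of the $P_{KK}$, where $P\in\partial f(v)$ and $K$ is a final class of $P$. Moreover, $\gc(f)\subset\ga(f)$.
\item Let $z\in\sE^+$. A nonempty closed set of $\sG_z$ on which $f(z)=z$ contains a critical node. In particular, every Aubry class contains a critical class.
\item If $f$ is piecewise affine, then $\ga(f)=\gc(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z\in\sE^+$, and let $K$ be a final class of $P\in\sP$. Multiply $z\geq f(z)\geq r(P)+Pz$ by $\mu_K$. Since $\chi=0$, we find that $(P,K)$ is critical if and only if
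\begin{equation}\label{e-tight}
f_i(z)=z_i\quad\text{and}\quad P_i\in\partial f_i(z)\qquad\forall i\in K.
\end{equation}
The first point follows from this and Lemma~\ref{l-closed}(1), as the rows outside $K$ can be chosen freely. A set as in the second point is closed in the graph of any $P\in\partial f(z)$. It therefore contains a final class of $P$, which satisfies~\eqref{e-tight}.

Now let $f$ be piecewise affine, let $z\in\ri\sE^+$, and take $P\in\partial f(z)$ with the largest possible support. If $i\to j$ is an arc of $\sG_z$, then $t\mapsto f_i(z+te_j)$ has a positive right derivative at $0$, so $P_{ij}>0$. Hence each Aubry class is a final class of $P$, with the same arcs, and it satisfies~\eqref{e-tight}.
\end{proof}

\subsection{Eigenvectors and Periodic Points}
\begin{theorem}\label{t-dim}
Let $I$ consist of one node from each Aubry class. Then $v\mapsto v_I$ is an isomorphism from $\sE(f)$ onto an admissible subset of $\R^I$, and its inverse is convex.
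\end{theorem}
\begin{proof}
Let $v,v'\in\sE(f)$. By Lemmas~\ref{l-closed}(3) and~\ref{l-compare}, $\argmin(v'-v)$ meets an Aubry class. As $v'-v\in L$ is constant on this class, its minimum is attained in $I$. So the restriction is an isomorphism onto its image $\Omega$, and $\Omega$ is closed.

We now use the projector of~\cite[Lemma~3.3]{AG}. For $z\in\sE^+$, the sequence $f^k(z)$ is bounded and nonincreasing, so it converges to an eigenvector $f^\infty(z)\leq z$. All its terms are in $\sE^+$, so it is stationary on the nodes of $\ga(f)$. Hence $\Omega=\set{z_I}{z\in\sE^+}$. This is a convex inf-subsemilattice, and it has nonempty interior by Proposition~\ref{p-ri}. Finally, if $z$ is a convex combination of eigenvectors, the eigenvector with restriction $z_I$ is $f^\infty(z)\leq z$. This is the convexity of the inverse.
\end{proof}

\begin{theorem}\label{t-per}
Let $d_1,\ldots,d_s$ be the cyclicities of the Aubry classes, and let $k\geq1$. Then $\sE(f^k)$ is isomorphic to an admissible set of dimension $\sum_\alpha\gcd(k,d_\alpha)$. If every $d_\alpha$ divides $k$, there is such an isomorphism of the form $u\mapsto(u-z)_I$, which conjugates $f$ to a permutation with cycle lengths $d_1,\ldots,d_s$.
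\end{theorem}
\begin{proof}
Define a convex monotone homogeneous map $F$ on $(\R^n)^{\Z/k\Z}$ by $F(U)^{(l+1)}=f(U^{(l)})$. Then $u\mapsto(f^l(u))_l$ is an isomorphism from $\sE(f^k)$ onto $\sE(F)$.

The set $\sE^+(F)$ is invariant under the cyclic shift. Averaging the shifts of a relative interior point, we find a point $Z=(z,\ldots,z)\in\ri\sE^+(F)$. For $z'\in\sE^+(f)$, the segment from $(z',\ldots,z')$ to $Z$ can be prolonged beyond $Z$ in $\sE^+(F)$. Hence $z\in\ri\sE^+(f)$. By Proposition~\ref{p-ri}, the arcs of $\ga(F)$ are the $(i,l+1)\to(j,l)$, where $i\to j$ is an arc of $\ga(f)$.

On an Aubry class of cyclicity $d$, label the cyclic classes by $\kappa(i)\in\Z/d\Z$, with $\kappa(j)=\kappa(i)+1$ along each arc $i\to j$. There are paths from $i$ to $j$ of every large length congruent to $\kappa(j)-\kappa(i)$ modulo $d$. So the classes of $\ga(F)$ above this class are the level sets of $\kappa(i)+l$ modulo $\gcd(k,d)$. Theorem~\ref{t-dim}, applied to $F$, gives the first claim.

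If every $d_\alpha$ divides $k$, let $I$ consist of one node from each cyclic class of $\ga(f)$. Then $I\times\{0\}$ meets each Aubry class of $F$ once, so $u\mapsto(u-z)_I$ is an isomorphism onto an admissible set. For $u\in\sE(f^k)$, the vector $(f^l(u)-z)_l$ is constant on each Aubry class of $F$. Thus $(f(u)-z)_i=(u-z)_j$, where $j\in I$ lies in the cyclic class following that of $i\in I$.
\end{proof}

\begin{example}
Let $g(t)$ be $0$ for $t\leq0$, $t^2/2$ for $0\leq t\leq1$, and $t-1/2$ for $t\geq1$. The map $f(x)=(x_1+g(x_2-x_1),\,x_2+g(x_1-x_2))$ is the singular map of~\cite[Example~3.9]{AG}. It has two critical classes. However, $\sE^+(f)$ is the diagonal and $\ga(f)$ is complete, which accounts for $\dim\sE(f)=1$. For the map $(f_2,f_1)$, the critical graph is a circuit of length~$2$, and the Aubry graph is again complete, with loops. So this map has no orbit of length~$2$.
\end{example}

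\subsection{Finding $\ga(f)$}
Although its definition involves all of $\sE^+$, the Aubry graph is determined by the germ of $f$ at any one eigenvector. For $z\in\sE^+$, let $W(z)$ be the union of the final classes of $\sG_z$. Choose $t>0$, as small as desired, such that $z-2t1_K\in\sE^+$ for each of these classes $K$. A \new{step} replaces $z$ by $z'=z-t1_{W(z)}$.

\begin{prop}
Starting from any point of $\sE^+$, $n$ steps lead to a point of $\ri\sE^+$.
\end{prop}
\begin{proof}
By convexity and stability under $\wedge$, the box $\set{z-\sum_Kt_K1_K}{0\leq t_K\leq2t}$ lies in $\sE^+$. So $z'\in\sE^+$, and each $\pm1_K$ is feasible at $z'$. In particular, $K$ is a union of blocks. By Proposition~\ref{p-ri}, we can choose $y\in\ri\sE^+$ such that each of $y-z$ and $y-z'$ takes distinct values on distinct blocks.

For large $M$, $\argmin(y-z-M1_K)$ is a block contained in $K$ and closed in $\sG_z$. So $K$ is a block. A block that is closed in $\sG_{z'}$ is a final class of this graph, hence $W(z')\supset W(z)$. If $W(z)\neq[n]$, then $\argmin(y-z'+M1_{W(z)})$ is such a block outside $W(z)$, and the inclusion is strict. Thus $W(z)=[n]$ after at most $n-1$ steps. From then on, the box is a neighborhood of $z'$ in the affine hull of $\sE^+$.
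\end{proof}

\section{Cyclicity Theorem for Arbitrary Orbits}\label{s-cyc}
We return to a general map $f$. Fix $x\in\R^n$, let $c=\sfc(f)$, and put
\[
D(k)=x(k+c)-x(k)-c\chi.
\]
We first bound $D$ in the mean on the critical nodes. The turnpike property will then give a bound at all nodes and at all times.

\begin{lemma}\label{l-mean}
We have $\sum_{j\leq k}|D(j)_C|=O(M_k)$.
\end{lemma}
\begin{proof}
Let $(P,K)$ represent a critical class, as in Proposition~\ref{p-merge}. Put $Q=P_{KK}$, let $\mu$ be its invariant probability, and let $\gamma$ be the value of $\chi$ on $K$. As $Q$ is irreducible and $\mu\,r(P)_K=\gamma$, there is $w\in\R^K$ with $r(P)_K+Qw=\gamma+w$. Put $u(k)=x(k)_K-k\gamma-w$. By~\eqref{e-dual},
\[
\varepsilon(k):=u(k+1)-Qu(k)=x(k+1)_K-r(P)_K-Qx(k)_K\geq0.
\]
We have $\sum_{j<k}\mu\varepsilon(j)=\mu(u(k)-u(0))=O(M_k)$. All the entries of $\mu$ are positive, so $\sum_{j<k}|\varepsilon(j)|=O(M_k)$.

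The cyclicity of $Q$ divides $c$. By the Perron--Frobenius theorem, $Q^{lc}$ converges to a projector $\Gamma$ onto the vectors that are constant on each cyclic class. Moreover, $\Gamma$ commutes with $Q$, $Q^c\Gamma=\Gamma$, and $Q^l(\Id-\Gamma)$ tends to $0$ geometrically. The vector $v(k)=(\Id-\Gamma)u(k)$ satisfies
\begin{equation}\label{e-v}
v(k)=Q^k(\Id-\Gamma)u(0)+\sum_{j<k}Q^{k-1-j}(\Id-\Gamma)\varepsilon(j).
\end{equation}
Hence $\sum_{j\leq k}|v(j)|=O(M_k)$. The lemma now follows from
\begin{equation}\label{e-D}
D(k)_K=u(k+c)-u(k)=(Q^c-\Id)v(k)+\sum_{l<c}Q^{c-1-l}\varepsilon(k+l)
\end{equation}
and $M_{k+c}=O(M_k)$.
\end{proof}

\begin{theorem}\label{t-cyc}
We have $|D(k)|=O(M_k/k)$. In particular, $D(k)\to0$.
\end{theorem}
\begin{proof}
Let $\tau=\lceil k/2\rceil$ and $0\leq t<\tau$, so that $k-t>k/2$. Take $z=x$ in~\eqref{e-sub}, and use $x(j)=j\chi+O(M_k)$ for $j\leq k$. We get $(k-t)(\chi-\Pi(k,t)\chi)\leq O(M_k)$. So, uniformly in $t$,
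\begin{equation}\label{e-loss}
0\leq\chi-\Pi(k,t)\chi\leq O(M_k/k).
\end{equation}
Next, use~\eqref{e-sub} at time $k$ with $z=x(k-t+c)$, and at time $k+c$ with $z=x(k-t)$. This gives
\[
\Pi(k,t)(D(k-t)+c\chi)\leq D(k)+c\chi\leq\Pi(k+c,t)(D(k-t)+c\chi).
\]
By~\eqref{e-loss} and $\Pi(k+c,t)\chi\leq\chi$, it follows that
\[
\Pi(k,t)D(k-t)-O(M_k/k)\leq D(k)\leq\Pi(k+c,t)D(k-t).
\]
We average over $t<\tau$, and separate the columns in $C$ from those in $N$. With $\eta_k=\max(\eta(k,\tau),\eta(k+c,\tau))$, we obtain
\[
|D(k)|\leq\frac1\tau\sum_{j\leq k}|D(j)_C|+\eta_k\max_{k/2<j\leq k}|D(j)|+O(M_k/k).
\]
The first term is $O(M_k/k)$ by Lemma~\ref{l-mean}. Put $\beta_k=k|D(k)|/M_k$. Since $M_j/j\leq2M_k/k$ for $k/2<j\leq k$, there is a constant $A$ such that
\[
\beta_k\leq A+2\eta_k\max_{j\leq k}\beta_j.
\]
By Corollary~\ref{c-turn}, there is $k_0$ such that $\eta_k\leq1/4$ for $k>k_0$. If $k>k_0$ and $\beta_k=\max_{j\leq k}\beta_j$, then $\beta_k\leq2A$. So the sequence $\beta_k$ is bounded.
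\end{proof}

This proves assertion~1 of Theorem~\ref{t-main}. The next two results will relate the model to the critical graph.

\begin{cor}\label{c-arc}
If $i\to j$ is an arc of $\gc(f)$, then $f_i^{k+1}(x)-f_j^k(x)$ converges to a limit independent of $x$.
\end{cor}
\begin{proof}
We keep the notation of Lemma~\ref{l-mean}. By~\eqref{e-D}, $\mu D(k)_K=\sum_{l<c}\mu\varepsilon(k+l)$. So $\varepsilon(k)\to0$, and $v(k)\to0$ by~\eqref{e-v}. The row $Q_i$ is supported by the cyclic class of $j$. Therefore
\[
u_i(k+1)=Q_i\Gamma u(k)+o(1)=(\Gamma u(k))_j+o(1)=u_j(k)+o(1),
\]
and the limit is $\gamma+w_i-w_j$.
\end{proof}

\begin{lemma}[Maximum Principle in the Mean]\label{l-max}
Let $\delta(k)=f^k(x)-f^k(y)$ and $\Delta_k(x,y)=\tp(\delta(k))-\tp(\delta(k)_C)$. Then $0\leq\Delta_k(x,y)\leq2|x-y|$, and $\tau^{-1}\sum_{t<\tau}\Delta_{k-t}(x,y)\to0$ when $k\to\infty$, with $\tau=\lceil k/2\rceil$.
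\end{lemma}
\begin{proof}
The bounds follow from nonexpansiveness. By~\eqref{e-sub},
\[
\delta(k)\leq\Pi(k,t)\delta(k-t)\leq\tp(\delta(k-t))-\Delta_{k-t}(x,y)+2|x-y|\,\Pi(k,t)1_N.
\]
So the mean in the statement is at most
\[
\frac1\tau\sum_{t<\tau}\tp(\delta(k-t))-\tp(\delta(k))+2|x-y|\,\eta(k,\tau).
\]
This tends to $0$, by Corollary~\ref{c-turn} and because $\tp(\delta(k))$ is bounded and nonincreasing.
\end{proof}

\section{Structure of the Asymptotic Dynamics}\label{s-model}
\subsection{Uniqueness of the Model}
We use a theorem of Mankiewicz~\cite{Man}: a bijective isometry between two closed convex sets with nonempty interior, in real normed spaces, extends to an affine isometry from one space onto the other.

\begin{lemma}\label{l-rigid}
Two isomorphic admissible sets lie in spaces of the same dimension, and every isomorphism between them is a permutation of the coordinates followed by a translation.
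\end{lemma}
\begin{proof}
By Mankiewicz's theorem, the isomorphism extends to an affine bijection. Since the sets have nonempty interior, its linear part is a stochastic matrix with a stochastic inverse, that is, a permutation matrix.
\end{proof}

Let $(\Omega,T,h)$ and $(\Omega',T',h')$ be two models of $f$. As $T^{-k}h(x)=T^{-k-1}h(f(x))$, the sets $T^{-k}h(\R^n)$ increase with $k$, and similarly for the second model. By~\eqref{e-model}, the rule $T^{-k}h(x)\mapsto(T')^{-k}h'(x)$ is well defined and homogeneous, and it preserves the top of differences. By density, it extends to an isomorphism $\Omega\to\Omega'$, which carries $h$ to $h'$ and $T$ to $T'$. Lemma~\ref{l-rigid} gives the uniqueness in assertion~2. In particular, the cycle lengths of $\sigma$ depend only on $f$.

\subsection{Construction of the Model}\label{ss-constr}
Let $a(k)=f^k(0)$, and let $\sU$ be a nonprincipal ultrafilter on $\N$. For $j\in\Z$, define
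\[
\Phi_j(x)=\lim_{l\to\sU}\big(f^{l+j}(x)-a(l)\big),\qquad
S_j(z)=\lim_{k\to\sU}\Phi_{j-k}(a(k)+z).
\]
The first sequence is defined for $l\geq-j$, and is bounded by $|x|+|j|\,|f(0)|$. We have $\Phi_j\circ f=\Phi_{j+1}$. So $\Phi_{j-k}(a(k))=\Phi_j(0)$, and the second sequence is bounded too. All the maps $\Phi_j$ and $S_j$ are convex, monotone and homogeneous.

\begin{lemma}\label{l-group}
For $i,j\in\Z$, we have $S_i\circ\Phi_j=\Phi_{i+j}$ and $S_i\circ S_j=S_{i+j}$. Moreover, $S_c=S_0+c\chi$.
\end{lemma}
\begin{proof}
Along $\sU$, $a(k)+\Phi_j(x)-f^{k+j}(x)\to0$. Since the maps $\Phi_{i-k}$ are nonexpansive,
\[
S_i(\Phi_j(x))=\lim_{k\to\sU}\Phi_{i-k}(f^{k+j}(x))=\Phi_{i+j}(x).
\]
Applying the continuous map $S_i$ to the definition of $S_j$ gives the second identity. Theorem~\ref{t-cyc} gives $\Phi_{j+c}=\Phi_j+c\chi$, and hence the third.
\end{proof}

Thus $S_0$ is idempotent. Its image $X$ is its eigenspace, for the eigenvalue $0$, and $X$ is the closure of the increasing union $\bigcup_{k\geq0}\Phi_{-k}(\R^n)$. The map $S_1$ restricts to an isomorphism of $X$, with inverse $S_{-1}$. We apply Theorem~\ref{t-dim} to $S_0$. It gives a set $I\subset[n]$, an admissible set $\Omega\subset\R^I\simeq\R^m$, and a convex isomorphism $\psi:\Omega\to X$, inverse to $z\mapsto z_I$. Put
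\[
h=\psi^{-1}\circ\Phi_0,\qquad T=\psi^{-1}\circ S_1\circ\psi,\qquad b=\chi_I.
\]
The map $h$ is convex, monotone and homogeneous, and $T^jh=\psi^{-1}\Phi_j$ for all $j\in\Z$. This gives $h\circ f=T\circ h$ and the density condition. The second identity of~\eqref{e-model} holds because $\psi$ is an isomorphism and $\tp(f^k(x)-f^k(y))$ converges.

By Lemma~\ref{l-rigid}, $T\omega=\sigma\omega+b'$ for some permutation $\sigma$ and some vector $b'$. By Lemma~\ref{l-group}, $T^c\omega=\omega+cb$. So $\sigma^c=\Id$ and $b=c^{-1}\sum_{j<c}\sigma^jb'$. It follows that $\sigma b=b$, and that $b'-b=w-\sigma w$ for some $w$. In the coordinates $\omega-w$, which we use from now on, we have $T\omega=\sigma\omega+b$. This completes the proof of assertion~2.

\subsection{Periods}
We first observe that
\begin{equation}\label{e-line}
\omega+tb\in\Omega\quad\text{and}\quad\psi(\omega+tb)=\psi(\omega)+t\chi\qquad\forall\omega\in\Omega,\ t\in\R.
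\end{equation}
Indeed, this holds for $t\in c\Z$ by Lemma~\ref{l-group}. So the whole line lies in the convex set $\Omega$. The convex map $t\mapsto\psi(\omega+tb)-t\chi$ is constant on $c\Z$, and hence on $\R$.

\begin{proof}[Proof of assertion 4]
If $f^{k+q}(x)-f^k(x)$ converges for every $x$, its limit must be $q\chi$. Then $S_q=S_0+q\chi$, so $T^q$ is a translation and $\sigma^q=\Id$. Conversely, if $\sigma^q=\Id$, then~\eqref{e-line} gives $\Phi_q=\psi\circ(h+qb)=\Phi_0+q\chi$. By uniqueness of the model, this holds for every choice of $\sU$. So $q\chi$ is the only limit point of the bounded sequence $f^{k+q}(x)-f^k(x)$.
\end{proof}

\begin{proof}[Proof of assertion 3]
We are free to choose $\sU$. Enumerate the sequences $l\mapsto\Delta_{l-k}(x,y)$, with $k\in\N$ and $x,y\in\mathbb{Q}^n$. They are bounded and nonnegative, and by Lemma~\ref{l-max} their means over $(l/2,l]$ tend to $0$. So there are integers $l_1<l_2<\cdots$ such that the first $p$ sequences are all less than $1/p$ at $l_p$. Choose $\sU$ containing $\{l_1,l_2,\ldots\}$. Then
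\begin{equation}\label{e-topC}
\tp(z-z')=\tp((z-z')_C)
\end{equation}
holds for $z=\Phi_{-k}(x)$ and $z'=\Phi_{-k}(y)$ with $x,y$ rational. By density, it holds for all $z,z'\in X$.

Let $i\to j$ be a critical arc. By Corollary~\ref{c-arc}, $(S_1(z))_i-z_j$ is constant on each set $\Phi_{-k}(\R^n)$, and hence on $X$. By~\eqref{e-line}, $\Omega$ is invariant under $\sigma$, and
\begin{equation}\label{e-equiv}
\psi_i\circ\sigma-\psi_j\quad\text{is constant on }\Omega.
\end{equation}

Averaging an interior point of $\Omega$ over the powers of $\sigma$, we get an interior point $\omega$ with $\sigma\omega=\omega$. Fix $t>0$ such that $\omega\pm te_\alpha\in\Omega$ for all $\alpha\in[m]$. Say that $i\in C$ \new{carries} $\alpha$ if $\psi_i(\omega-te_\alpha)=\psi_i(\omega)-t$. This relation has three properties.
\begin{itemize}
\item Every $\alpha$ is carried by some critical node. This follows from~\eqref{e-topC}, since $\tp(\psi(\omega)-\psi(\omega-te_\alpha))=t$.
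\item No node $i$ carries two indices $\alpha\neq\beta$. Otherwise, $\omega+te_\alpha\leq t+\omega-te_\beta$ would give $\psi_i(\omega+te_\alpha)\leq\psi_i(\omega)$. Then $\psi_i(\omega+te_\alpha)+\psi_i(\omega-te_\alpha)<2\psi_i(\omega)$, which contradicts convexity.
\item For a critical arc $i\to j$, the node $j$ carries $\alpha$ if and only if $i$ carries $\sigma(\alpha)$. This follows from~\eqref{e-equiv}.
\end{itemize}
To each cycle of $\sigma$, assign a critical class in which some node carries an element of this cycle. Then every node of this class carries exactly one index, and this index belongs to the cycle. So distinct cycles get distinct classes. Going around a circuit of length $\ell$ in the class, we find $\sigma^\ell(\alpha)=\alpha$ for some $\alpha$ in the cycle. So the length of the cycle divides $\ell$.
\end{proof}

\section{Maps with Constant Cycle Time}\label{s-const}
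\subsection{Identification of the Model}
Subtracting a scalar from $f$ subtracts the same scalar from $T$, and leaves $\Omega$, $\sigma$ and $h$ unchanged. So we assume that $\chi=0$.

Suppose first that $f$ has a fixed point. Then all orbits are bounded, and by Theorem~\ref{t-cyc} every limit point of $f^{kc}(x)$ is fixed by $f^c$. By nonexpansiveness, $f^{kc}(x)$ converges to a point $\pi(x)$, as was shown in~\cite{AG}. The map $\pi$ is a convex monotone homogeneous retraction onto $\sE(f^c)$, and it commutes with $f$. By Lemma~\ref{l-compare}, every $d_\alpha$ divides $c$. Let $\iota$ and $\sigma$ be the affine isomorphism and the permutation given by Theorem~\ref{t-per} for $k=c$. Then $(\iota(\sE(f^c)),\sigma,\iota\circ\pi)$ is a model of $f$. By uniqueness and Theorem~\ref{t-per}, this proves assertion~6, and assertion~5 for such maps. It also gives:

\begin{cor}
If $f$ has a fixed point, the lengths of its periodic orbits are exactly the divisors of $\operatorname{lcm}(d_1,\ldots,d_s)$.
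\end{cor}
\begin{proof}
A periodic point $x$ satisfies $x=\pi(x)$, so the periodic orbits of $f$ correspond to the orbits of $\sigma$ in $\Omega$. Their lengths divide the lcm. Let $q$ be a divisor of the lcm. Take an interior point of $\Omega$ fixed by $\sigma$, and add a small vector whose restriction to the cycle of length $d_\alpha$ has exact period $\gcd(q,d_\alpha)$, for each $\alpha$. The resulting orbit has length $q$.
\end{proof}

The next proposition completes the proof of assertion~5, and so of Theorem~\ref{t-main}.

\begin{prop}\label{p-const}
Assume that $\chi=0$, and let $B$ be the set of $i$ such that $f_i^k(0)$ is bounded. Then $B\neq\varnothing$, and $f(x)_B=f_B(x_B)$ for a map $f_B:\R^B\to\R^B$ that has a fixed point. If $(\Omega,T,h)$ is a model of $f_B$, then $(\Omega,T,x\mapsto h(x_B))$ is a model of $f$.
\end{prop}
\begin{proof}
Take $P\in\sP$ with the largest possible support. If $A$ is closed in the graph of $P$, then $f(x)_A$ depends only on $x_A$, so $f$ induces a map $f_A$ on $\R^A$.

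By~\cite[Theorem~2]{GG}, a monotone homogeneous map $g$ has an eigenvector if the arcs $i\to j$ such that $\lim_{t\to\infty}g_i(te_j)=\infty$ form a strongly connected graph. By~\eqref{e-dual}, this applies to $f_K$ for each final class $K$ of $P$. The eigenvalue is $0$, so $K\subset B$. Now $a(k)=f^k(0)$ satisfies $a(k+1)\geq r(P)+Pa(k)$, and the submatrix of $P$ outside its final classes has spectral radius less than $1$. Hence $a(k)$ is bounded below. The same inequality then shows that $B$ is closed in the graph of $P$. The vector $u=\liminf_k a(k)_B$ satisfies $f_B(u)\leq u$. Its orbit under $f_B$ is bounded and nonincreasing, so it converges to a fixed point.

It remains to prove that, for $\delta(k)=f^k(x)-f^k(y)$,
\begin{equation}\label{e-B}
\lim_k\tp(\delta(k))=\lim_k\tp(\delta(k)_B).
\end{equation}
For every $l$, \eqref{e-sub} gives
\[
\Pi(k,k)(x(l)-x)\leq x(k+l)-x(k).
\]
By Theorem~\ref{t-cyc}, $\limsup_k|x(k+l)-x(k)|\leq c|f(x)-x|$, and this bound is independent of $l$. The vectors $x(l)-x$ are bounded below, and each of their entries outside $B$ is unbounded above. Therefore $\Pi(k,k)_{ij}\to0$ for all $i$ and all $j\notin B$. From $\delta(k)\leq\Pi(k,k)\delta(0)$, we deduce that $\lim_k\tp(\delta(k))\leq\tp(\delta(0)_B)$. Applying this to $f^l(x)$ and $f^l(y)$, and letting $l\to\infty$, we get the inequality $\leq$ in~\eqref{e-B}. The reverse inequality is trivial.
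\end{proof}

\subsection{Examples}
The following examples show the limits of Theorem~\ref{t-main}. In them, $\chi$ need not be constant.

\begin{example}[Every model occurs]\label{ex-real}
Let $\Omega\subset\R^m$ be admissible, and let $T\omega=\sigma\omega+b$, with $\sigma b=b$ and $T(\Omega)=\Omega$. For $x\in\R^m$, the set $\set{\omega\in\Omega}{\omega\geq x}$ is nonempty, closed, bounded below, and stable under $\wedge$. So it has a least element $h(x)$. The map $h$ is a convex monotone homogeneous retraction onto $\Omega$. The map $f=T\circ h$ satisfies $f^k=T^k\circ h$ for $k\geq1$, and $(\Omega,T,h)$ is its model.
\end{example}

\begin{example}[Assertion 1 is sharp]\label{ex-osc}
For $t\geq t_0$, put $g_1(t)=t/2-\sqrt t$ and $g_2(t)=g_1(t)+\sin\log t$. Extend both functions to $t\leq t_0$ by their tangents at $t_0$. If $t_0$ is large, they are convex, with slopes in $[0,1]$. So
\[
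f(x)=\begin{pmatrix}x_1+1\\x_3\\x_2\\ \big(x_2+g_1(x_1-x_2)\big)\vee\big(x_3+g_2(x_1-x_3)\big)\end{pmatrix}
\]
is convex, monotone and homogeneous. Here $\chi=(1,0,0,1/2)$, the critical classes are $\{1\}$ and $\{2,3\}$, and $c=2$. With $s_k=\sin\log k$, we have $f_4^{k+1}(0)=g_1(k)+(s_k\vee0)$ for large $k$. Hence $M_k\sim\sqrt k$, and $|f^{k+2}(0)-f^k(0)-2\chi|\sim M_k/k$.

For $x=(0,2,0,0)$, the difference $f_4^{k+1}(x)-g_1(k)$ equals $1+o(1)$ for even $k$, and $1+s_k+o(1)$ for odd $k$. Along any arithmetic progression, $s_k$ accumulates at every point of $[-1,1]$. So neither $f^{k+1}(x)-f^k(x)$ nor $f^k(x)-f^k(0)$ converges along any arithmetic progression.
\end{example}

\begin{example}[A period decided by a series]\label{ex-series}
Let $\theta>1$, and put
\begin{gather*}
\varphi(u,v,w)=\max_{0\leq p\leq1/2}\big((1-p-p^\theta)u+pv+p^\theta w\big),\\
f(x)=\big(\varphi(x_2,x_1,x_3),\ \varphi(x_1,x_2,x_3),\ x_3-1\big).
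\end{gather*}
Along an orbit, $x_1\wedge x_2$ is nondecreasing, so after finitely many steps we may assume that $x_3<x_1\wedge x_2$. From then on, the value $x_1\vee x_2$ is conserved, and it passes from one coordinate to the other at each step. For every $\theta$, we have $\chi=(0,0,-1)$, and $\gc(f)$ consists of the circuit $1\to2\to1$ and a loop at~$3$.

The gap $\gamma_k=|x_1(k)-x_2(k)|$ satisfies
\[
\gamma_{k+1}=\gamma_k-\max_{0\leq p\leq1/2}(p\gamma_k-p^\theta\ell_k)\in[\gamma_k/2,\gamma_k],
\]
where $\ell_k=(x_1(k)\wedge x_2(k))-x_3(k)=k+O(1)$. For large $k$, this reads
\[
\gamma_{k+1}=\gamma_k\Big(1-\frac{\theta-1}{\theta}\Big(\frac{\gamma_k}{\theta\ell_k}\Big)^{1/(\theta-1)}\Big).
\]
So a positive gap has a positive limit if and only if $\sum_kk^{-1/(\theta-1)}<\infty$. The increments $x(k+1)-x(k)$ converge if and only if $\gamma_k\to0$. By assertion~4, $\sigma$ has order~$2$ for $1<\theta<2$, and order~$1$ for $\theta\geq2$.
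\end{example}

\section{Application to Stochastic Control}\label{s-control}
Consider a Markov control problem with states $1,\ldots,n$ and arbitrary nonempty action spaces $A_i$. In state $i$, the action $a\in A_i$ gives a reward $r_i^a$ and a stochastic transition vector $P_i^a$. We only assume that the rewards are bounded above. The value $v(k)$ in horizon $k$ satisfies $v(k+1)=f(v(k))$, where
\[
f_i(x)=\sup_{a\in A_i}(r_i^a+P_i^ax).
\]
This map is convex, monotone and homogeneous, and $\chi$ is the vector of limiting mean rewards. Theorem~\ref{t-main} says that the value of $c$ additional periods always tends to $c\chi$. If $P_{ii}^a\geq\epsilon>0$ for all $i$ and $a$, then all the matrices of $\sP$ have a positive diagonal, since $\dom f_i^*$ lies in the closed convex hull of the $P_i^a$. Hence:

\begin{cor}
If the critical classes are aperiodic, in particular if $\inf_{i,a}P_{ii}^a>0$, then $v(k+1)-v(k)\to\chi$ for every final reward $v(0)$. If moreover $v(k)/k=\chi+O(k^{-\alpha})$ with $0<\alpha\leq1$, then $v(k+1)-v(k)=\chi+O(k^{-\alpha})$.\qed
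\end{cor}

In the equivalent problem where the actions are the rows of the matrices of $\sP$, the product $\Pi(k,t)$ gives the law of the state at time $t$, under an optimal strategy for the horizon $k$ and the final reward $x$. Corollary~\ref{c-turn} says that this process spends most of its time in the critical classes. The law of the last state determines the dimension $m$ of the model, whatever the cycle time.

\begin{prop}\label{p-rank}
At every point $x$ where $h$ is differentiable, hence almost everywhere, all the limit points of $\Pi(k,k)$ have the same rank as $h'(x)$. The essential supremum of this rank over $x\in\R^n$ is $m$.
\end{prop}
\begin{proof}
Let $J$ be a limit point. By uniqueness, we may construct the model as in \S\ref{ss-constr}, with an ultrafilter along which $\Pi(k,k)\to J$. Then $J\in\partial\Phi_0(x)$ by~\eqref{e-sub}. As $h$ differs from $(\Phi_0)_I$ by a constant vector, the rows of $J$ indexed by $I$ form $h'(x)$. So $\ker J\subset\ker h'(x)$. Conversely, let $h'(x)u=0$. Since $\Phi_0=\psi\circ h$ and $\psi$ is an isometry, $\Phi_0(x\pm su)-\Phi_0(x)=o(s)$ when $s\to0$. Hence $Ju=0$. This proves the first claim.

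The rank is at most $m$, so it remains to find a nonempty open set on which all the subgradients of $h$ have rank $m$. Take $\omega$ in the interior of $\Omega$, and $t>0$ with $\omega-te_\alpha\in\Omega$ for all $\alpha$. Put $z=\psi(\omega)$, $z^\alpha=\psi(\omega-te_\alpha)$, and $\epsilon=t/10$. Let $Q\in\partial\psi(\omega)$, which is an $n\times m$ stochastic matrix. The convex monotone homogeneous maps $h_k(y)=T^{-k}h(a(k)+y)$ converge pointwise to $\psi^{-1}\circ S_0$ along $\sU$. So we can fix $k$ such that $|h_k-\psi^{-1}|\leq\epsilon$ at $z$ and at all the $z^\alpha$. If $|y-z|<\epsilon$ and $H\in\partial h_k(y)$, then
\[
-tHQe_\alpha\leq H(z^\alpha-z)\leq h_k(z^\alpha)-h_k(y)+\epsilon\leq-te_\alpha+4\epsilon.
\]
So the stochastic matrix $HQ$ has diagonal entries at least $3/5$. It is strictly diagonally dominant, hence invertible, and $H$ has rank $m$. The subgradients of $h$ at $a(k)+y$ are these matrices $H$, up to a permutation of the rows.
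\end{proof}

\end{document}
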